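\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Kl}{\mathcal K}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\title{Rho invariants and finiteness of ribbon predecessors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldwin and Sivek conjectured that a knot has only finitely many predecessors under ribbon concordance. The main results to date assume that one of the two knots is fibered. We study the same problem for ribbon rational homology cobordisms. We prove that every closed three-manifold has only finitely many predecessors that are graph manifolds, only finitely many among the integral surgeries on any given link, and only finitely many whose hyperbolic pieces have bounded volume and no short geodesics. It follows that every knot has only finitely many arborescent predecessors, and only finitely many of bounded twist number. More generally, among manifolds of bounded simplicial volume, finiteness can fail only along Dehn filling slopes that satisfy two strong arithmetic constraints. The proofs use the range of the Atiyah--Patodi--Singer $\rho$-invariant over all unitary representations.
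\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ribbon predecessors}
A cobordism $W:Y'\to Y$ between closed, connected, oriented three-manifolds is \emph{ribbon} if it can be built from $Y'\times[0,1]$ with $1$- and $2$-handles \cite{DLVW}. If such a $W$ exists with $H_*(W,Y';\Q)=0$, we write $Y'\le Y$ and call $Y'$ a \emph{predecessor} of $Y$. The model for this relation is ribbon concordance $J\le K$ of knots in $S^3$, which was introduced by Gordon \cite{Gor} and shown to be a partial order by Agol \cite{Ago22}. Gordon asked whether descending chains must stabilize, and Baldwin and Sivek \cite{BS} proposed a stronger statement:

\begin{conjecture}\label{conj}
For every knot $K\subset S^3$ there are only finitely many knots $J\le K$.
\end{conjecture}

Baldwin, Hanselman and Sivek \cite{BHS}, extending \cite{BS}, proved that every knot has only finitely many fibered predecessors. This gives the conjecture for fibered $K$, a case obtained independently by Agol and Ren \cite{AR}.

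The Floer homology of a predecessor injects into that of its successor \cite{Zem,DLVW}, but this cannot suffice in general. Twisting produces infinite families of knots with the same knot Floer homology \cite{Wan}, and even with the same Khovanov homology as well \cite{GW}. Daemi, Lidman and Miller Eismeier \cite{DLME} overcame the corresponding difficulty for certain one-parameter families of three-manifolds. Their target was the cosmetic surgery conjecture in $S^3$, a full proof of which has since been announced \cite{OAI}. Using the Chern--Simons filtration, they showed that the $\pm1/n$-surgeries on a non-trivial knot are never related by a ribbon homology cobordism. They proved the same for distinct integral surgeries on a knot in $S^2\times S^1$ that is homologous, but not isotopic, to the $S^1$ factor.

Here we prove finiteness for twist families with any number of parameters, in any three-manifold, and for several larger classes. The \emph{hyperbolic pieces} of a manifold are those in the JSJ decompositions of its prime summands.

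\begin{theorem}\label{thm:main}
A closed oriented three-manifold has only finitely many predecessors in each of the following classes.
\begin{enumerate}[label=(\alph*)]
\item For fixed $V,\epsilon>0$, the manifolds whose hyperbolic pieces have total volume at most $V$ and contain no closed geodesic shorter than $\epsilon$. This class contains all graph manifolds.
\item The Dehn fillings of a fixed compact manifold with toroidal boundary, along slopes in fixed bounded subsets of the Farey graphs of its boundary tori. Examples are the integral surgeries, or the surgeries with coefficients $1/n_j$, on a fixed link.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:knotsurgery}
Let $K$ be a knot in a closed oriented three-manifold, and let $Y$ be any closed oriented three-manifold. Only finitely many of the manifolds obtained by Dehn surgery on $K$ are predecessors of $Y$.
\end{corollary}

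\begin{proof}
If $\lambda$ is the rational longitude, then filling along $s\neq\lambda$ gives a torsion subgroup of $H_1$ of order at least $\Delta(s,\lambda)$. By Proposition~\ref{prop:ribbon} below, the relevant slopes have bounded intersection number with $\lambda$. They therefore form a bounded subset of the Farey graph, and Theorem~\ref{thm:main}(b) applies.
\end{proof}

\begin{corollary}\label{cor:knots}
A knot $K\subset S^3$ has only finitely many predecessors $J$ of each of the following kinds:
\begin{enumerate}[label=(\alph*)]
\item arborescent knots;
\item knots having a diagram with at most $n$ twist regions, for fixed $n$;
\item knots whose hyperbolic pieces have total volume at most $V$ and contain no closed geodesic shorter than $\epsilon$, for fixed $V,\epsilon>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
A ribbon concordance gives a ribbon rational homology cobordism between branched double covers \cite{DLVW}. For arborescent $J$ the cover is a graph manifold, and by the classification in \cite{BoS} it arises from only finitely many arborescent knots. This proves (a).

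Let $\widehat J$ be the splice of $J$ with a fixed trefoil. Gluing a product to the exterior of the concordance shows that $\widehat J\le\widehat K$. For non-trivial $J$ the splicing torus is a JSJ torus, so $\widehat J$ determines $J$ up to finite ambiguity by \cite{GL}. Part (c) now follows from Theorem~\ref{thm:main}(a). In (b), the knot $J$ is obtained from one of finitely many knots $J_0$ by surgeries with coefficients $1/m_j$ on fixed crossing circles. The resulting change in the Seifert framing is corrected by a $1/m$-surgery on a meridian of $J_0$. Thus the manifolds $\widehat J$ lie in finitely many classes as in Theorem~\ref{thm:main}(b).
\end{proof}

Theorem~\ref{thm:main} is a consequence of a description of all the ways in which finiteness could fail at bounded volume. By the theory of J{\o}rgensen and Thurston \cite{Thu}, any sequence of manifolds of bounded simplicial volume has a subsequence in the following form:
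\begin{itemize}
\item[$(*)$] The hyperbolic pieces of $Y_i$ are obtained from fixed finite-volume hyperbolic manifolds $N_1,\dots,N_h$ by filling a fixed, possibly empty, set of cusps. On each filled cusp the slopes tend to infinity.
\end{itemize}
Fix a norm $|\cdot|$ on the first homology of each cusp, and write $\Delta(s,w)=|s\cdot w|$.

\begin{theorem}\label{thm:structure}
Let $Y_1,Y_2,\dots$ be distinct predecessors of a fixed manifold, satisfying $(*)$. Then at least one cusp is filled, and the slopes $s_i$ on every filled cusp have both of the following properties.
\begin{enumerate}[label=(\alph*)]
\item There is $c>0$ such that, for all large $i$ and all slopes $w\ne s_i$,
\[
|w|\,\Delta(s_i,w)\ \ge\ c\,|s_i|/(\log|s_i|)^4 .
\]
\item After passing to a subsequence, there is a slope $w$ such that each positive integer divides $\Delta(s_i,w)$ for all large $i$.
\end{enumerate}
\end{theorem}

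Part (a) says that the continued fraction of $s_i$ has no large partial quotient. Part (b) says that the $s_i$ converge profinitely to a single slope.

\begin{remark}
These results fall short of Conjecture~\ref{conj} in two respects. We do not bound the volume of a predecessor; Gordon asked whether simplicial volume is monotone, and for fibered knots this is proved in \cite{AR}. Also, sequences of slopes satisfying both (a) and (b) exist, and our method does not exclude them. Theorem~\ref{thm:structure}, applied to splices, shows that these are the only two possible sources of a counterexample.
\end{remark}

\subsection{The strategy}
The invariant $\ell$ of \cite{DLME} is extracted from the quantity $\mathrm{CS}-\mathrm{gr}/8$. At a non-degenerate flat connection, this is an affine function of the $\rho$-invariant of the adjoint representation. We keep the $\rho$-invariant, discard Floer homology, and allow unitary representations of every dimension. The extra representations let us examine one twist parameter at a time, so that different parameters cannot cancel.

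Every unitary representation extends over a ribbon rational homology cobordism, by the theorem of Gerstenhaber and Rothaus \cite{GR}; this is the starting point of \cite{Gor,Ago22}. Together with an inequality of Cheeger and Gromov \cite{CG}, it bounds the normalized $\rho$-invariants of all predecessors of $Y$ at once. The use of that inequality to bound the complexity of three-manifolds is due to Cha \cite{Cha}.

It remains to show that complicated manifolds have large $\rho$-invariants. When a manifold is cut along tori into simple blocks, its $\rho$-invariant is, up to a bounded error, a sum of one term for each torus. That term depends only on the spectrum of the representation on the torus, and it is governed by the $\rho$-invariants of a lens space. We construct pairs of representations whose spectra agree on all tori but one, and deduce that the gluing map of that torus is simple. The representations are assembled in the manner of Hempel \cite{Hem}. On hyperbolic blocks they come from central extensions of group-theoretic Dehn fillings.

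\section*{Organization}
Section~\ref{sec:rho} bounds the invariants of a predecessor. Section~\ref{sec:torus} defines and estimates the contribution of a torus, and Section~\ref{sec:reps} constructs the representations. Theorem~\ref{thm:structure} is proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:main} in Section~\ref{sec:fillings}.

\section{Rho invariants and ribbon cobordisms}\label{sec:rho}

All manifolds are compact and oriented. All representations are finite-dimensional and unitary, and we identify them with flat bundles. For $\alpha$ of rank $n$ on a closed three-manifold $Y$, put
\[
\rho(Y,\alpha)=\frac{\eta_\alpha(Y)-n\,\eta(Y)}{n},\qquad b(Y,\alpha)=\frac{\dim H_1(Y;\alpha)}{n},
\]
where $\eta_\alpha$ is the eta invariant of the odd signature operator $D_\alpha$. With this normalization, the invariants of a direct sum are the averages of those of its summands, weighted by rank.

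By \cite{APS}, the number $\rho(Y,\alpha)$ does not depend on the metric. If $\alpha$ extends over a four-manifold $W$ with boundary $Y$, then
\begin{equation}\label{eq:aps}
\rho(Y,\alpha)=\sign(W)-\sign_\alpha(W)/n.
\end{equation}
If $\widetilde Y\to Y$ is a $d$-fold cover and $\beta$ is a representation on $\widetilde Y$, then $\eta_{\Ind\beta}(Y)=\eta_\beta(\widetilde Y)$. Hence
\begin{equation}\label{eq:cover}
\rho(Y,\Ind\beta)=\rho(\widetilde Y,\beta)/d+\rho(Y,\Ind 1).
\end{equation}

The next lemma is the finite-dimensional form of the Cheeger--Gromov inequality \cite{CG}.

\begin{lemma}\label{lem:CG}
For each closed three-manifold $Y$, we have $\sup_\alpha|\rho(Y,\alpha)|<\infty$.
\end{lemma}

\begin{proof}
We have $\eta_\alpha=\pi^{-1/2}\int_0^\infty t^{-1/2}\operatorname{Tr}(D_\alpha e^{-tD_\alpha^2})\,dt$. The part with $t\ge1$ is at most $\operatorname{Tr}e^{-D_\alpha^2}$ in absolute value. Express both traces through the corresponding kernels on the universal cover. Each becomes a sum over $g\in\pi_1(Y)$, in which the $g$-term is $\operatorname{tr}\alpha(g)$ times a quantity independent of $\alpha$.

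Since $|\operatorname{tr}\alpha(g)|\le n$, Gaussian decay of the kernels gives $\operatorname{Tr}e^{-D_\alpha^2}\le Cn$. For $t\le1$, the term $g=1$ cancels in $\eta_\alpha-n\eta$, and the other terms add up to at most $Cne^{-c/t}$.
\end{proof}

\begin{definition}
A closed connected three-manifold $Y$ is \textbf{$C$-bounded} if $|\Tor H_1(Y;\Z)|\le C$, and if $|\rho(Y,\alpha)|\le C$ and $b(Y,\alpha)\le C$ for every representation $\alpha$.
\end{definition}

\begin{proposition}\label{prop:ribbon}
For every $Y$ there is a constant $C$ such that all predecessors of $Y$ are $C$-bounded.
\end{proposition}

\begin{proof}
Let $W:Y'\to Y$ be a ribbon rational homology cobordism, and let $r$ be the rank of $\pi_1(Y)$. Seen from $Y$, the cobordism has only $2$- and $3$-handles, so $\pi_1(Y)$ surjects onto $\pi_1(W)$.

The group $H_2(W,Y';\Z)$ is free and rationally trivial, hence zero. So $H_1(Y')$ injects into $H_1(W)$. The latter is a quotient of $H_1(Y)$ of the same rank. Thus $|\Tor H_1(Y')|\le|\Tor H_1(Y)|$.

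The group $\pi_1(W)$ is obtained from $\pi_1(Y')$ by adding $m$ generators and $m$ relations with non-singular matrix of exponent sums. Such a system of equations can always be solved in $U(n)$ \cite{GR}. Therefore each $\alpha:\pi_1(Y')\to U(n)$ extends over $W$. With coefficients in an extension, the pair $(W,Y')$ has Euler characteristic zero and homology only in degrees $1$ and $2$. So
\[
\dim H_2(W,Y';\alpha)=\dim H_1(W,Y';\alpha)\le\dim H_1(W;\alpha)+\dim H_0(Y';\alpha)\le(r+1)n.
\]
The exact sequence of the pair now gives $b(Y',\alpha)\le 2r+1$. The image of $H_2(Y';\alpha)$ lies in the radical of the intersection form, so $|\sign_\alpha(W)|\le(r+1)n$. Since $\sign(W)=0$, equation \eqref{eq:aps} gives $|\rho(Y',\alpha)|\le|\rho(Y,\alpha)|+r+1$. Apply Lemma~\ref{lem:CG} to $Y$.
\end{proof}

\begin{lemma}\label{lem:prime}
A $C$-bounded manifold has at most $C+1$ prime summands, and each is $C$-bounded.
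\end{lemma}

\begin{proof}
Extend a representation of one summand trivially over the others. This preserves $\rho$, by \eqref{eq:aps} for the $1$-handle cobordism, and does not decrease $b$. So each summand is $C$-bounded.

Suppose there are $m$ summands. Their groups are non-trivial and residually finite, so they have representations of a common rank without invariant vectors. By Mayer--Vietoris, the resulting representation of the connected sum has $b\ge m-1$.
\end{proof}

We will also need a rough form of Wall's non-additivity theorem \cite{Wal}.

\begin{lemma}\label{lem:wall}
Let $A_1,A_2,A_3$ be three-manifolds with the same boundary $\Sigma$, a union of $t$ tori. Give them flat bundles that are identified over $\Sigma$. Then
\[
|\rho(A_1\cup-A_2)+\rho(A_2\cup-A_3)-\rho(A_1\cup-A_3)|\le 8t .
\]
\end{lemma}

\begin{proof}
Glue the $A_j\times[0,1]$ to the product of $\Sigma$ with a hexagon, along alternate sides. The result $W$ has the three closed manifolds as its boundary, and it retracts onto $A_1\cup_\Sigma A_2\cup_\Sigma A_3$. Classes from the $H_2(A_j;\alpha)$ lie in the radical of the intersection form. By Mayer--Vietoris, the quotient of $H_2(W;\alpha)$ by these classes embeds in $H_1(\Sigma;\alpha)^2$, which has dimension at most $4tn$. The same holds with trivial coefficients. Now use \eqref{eq:aps}.
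\end{proof}

\section{The contribution of a torus}\label{sec:torus}

\subsection{Blocks and spectral measures}
A \emph{measure} on a torus $T$ will mean a probability measure on the finite-order characters of $\pi_1(T)$, with finite support and rational weights. A representation with finite image on $T$ has a \emph{spectral measure} there, given by the multiplicities of the characters. We use two facts constantly. First, direct sums realize rational convex combinations of measures. Second, if we cut a manifold along tori and choose representations of the pieces whose measures match on each torus, then suitable multiples of them glue to a representation of the whole.

Let $U$ be the product of a one-holed torus with a circle. Every root of unity, as a scalar matrix, is the commutator of a clock matrix and a shift matrix. So every finite-order character of $\partial U$ has a multiple that extends over $U$.

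A \emph{block} is a connected three-manifold with toroidal boundary, together with a chosen way of attaching a copy of $U$, called a \emph{cap}, to each boundary torus. Suppose a closed manifold $Y$ is cut along tori into blocks. For each cutting torus $T$, glue its two caps to each other by the gluing map of $T$. Orient the resulting closed manifold $Q_T$ so that it agrees with $Y$ near $T$. For each finite-order character $\psi$ of $T$, choose a representation of $Q_T$ that restricts to a multiple of $\psi$, and let $\varphi_T(\psi)$ be its $\rho$-invariant. For a measure $\nu$, put $\varphi_T(\nu)=\int\varphi_T\,d\nu$.

\begin{proposition}\label{prop:sum}
For each finite list of blocks there is a constant $C$ with the following property. If $Y$ is cut into $m$ blocks from the list, and $\alpha$ has spectral measure $\nu_T$ on each cutting torus $T$, then
\[
\Big|\rho(Y,\alpha)-\sum_T\varphi_T(\nu_T)\Big|\le Cm .
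\]
\end{proposition}

\begin{proof}
Let $A_1$ be the union of the blocks, $-A_2$ the union of their caps, and $-A_3$ the union of the collars $T\times[0,1]$. Replace $\alpha$ by a multiple, split it into characters on each collar, and extend it over $Q_T$ as a direct sum of the chosen representations. Then $A_1\cup-A_3=Y$ and $A_2\cup-A_3=\bigsqcup Q_T$. The components of $A_1\cup-A_2$ are the capped blocks, which belong to a finite list. Lemmas~\ref{lem:wall} and \ref{lem:CG} give the result.
\end{proof}

\subsection{Comparison with lens spaces}
Let $u,v$ be slopes on $T$ with $p=\Delta(u,v)>0$. Let $L$ be the lens space obtained by filling $T\times[0,1]$ along $u$ on one side and along $v$ on the other. Its characters are the characters of $T$ that are trivial on $u$ and $v$. We measure $|u|$ and $|v|$ in the coordinates of the caps on their respective sides. For a finite-order character $\chi$ of $T$, let $\nu^k_\chi$ be the uniform measure on $\{\psi:\psi^k=\chi\}$.

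\begin{lemma}\label{lem:lens}
Let $\chi$ be a character of $L$.
\begin{enumerate}[label=(\alph*)]
\item We have $|\varphi_T(\chi)-\rho(L,\chi)|\le C(|u|+|v|)$ for a universal constant $C$.
\item For odd $k$, the number $\varphi_T(\nu_\chi^k)-\varphi_T(\nu_1^k)-k^{-2}\rho(L,\chi)$ is bounded in terms of $k$, $|u|$ and $|v|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply the proof of Proposition~\ref{prop:sum} to $L$, cut along $T$ and given the same caps. It remains to bound the $\rho$-invariants of the two capped solid tori. The first is a solid torus glued to $U$ by a word of length $O(|u|)$ in fixed generators of $SL_2(\Z)$. Cut it along parallel tori so that each gluing map is a generator. Then Proposition~\ref{prop:sum} and Lemma~\ref{lem:CG} give a bound $O(|u|)$. The second is the same.

(b) For odd $k$, a $k$-cycle is a commutator in the symmetric group. So the one-holed torus has a $k$-fold cover with connected boundary. Its product with the $k$-fold cover of the circle is a cover $\widetilde U\to U$, whose boundary corresponds to $k\pi_1(T)$. Two copies glue to a $k^2$-fold cover $\widetilde Q\to Q_T$. Identify the preimage $\widetilde T$ of $T$ with $T$ by dividing homology classes by $k$.

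Choose a representation $\beta$ of $\widetilde Q$ that restricts on $\widetilde T$ to a multiple of $\chi$. Then $\Ind\beta$ has measure $\nu^k_\chi$ on $T$. Proposition~\ref{prop:sum} for $Q_T$ shows that $\rho(Q_T,\Ind\beta)$ is within a bounded distance of $\varphi_T(\nu_\chi^k)$. The same proposition for $\widetilde Q$, together with (a), shows that $\rho(\widetilde Q,\beta)$ is within a bounded distance of $\rho(L,\chi)$. Now apply \eqref{eq:cover} and subtract the case $\chi=1$.
\end{proof}

Write $e(x)=e^{2\pi ix}$. Let $\psi_j$ be the character of $L$ that takes the value $e(j/p)$ on a fixed curve meeting $u$ once, and put $g(j)=\rho(L,\psi_j)$. By \cite[Proposition 2.12]{APS},
\begin{equation}\label{eq:cot}
g(j)=\pm\frac1p\sum_{r=1}^{p-1}\big(1-e(jr/p)\big)\cot\frac{\pi r}{p}\cot\frac{\pi rq}{p}.
\end{equation}
Here $q$ is a unit modulo $p$ such that $q\,(u\cdot w)\equiv\pm\,v\cdot w$ for all $w\in\pi_1(T)$. In particular $g(-j)=g(j)$. When $q=\pm1$ and $x=j/p\in[0,1)$, the formula gives
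\begin{equation}\label{eq:q1}
g(j)=\pm 2p\,x(1-x)+O(1),
\end{equation}
with a sign independent of $j$. The \emph{oscillation} of a function is the difference between its maximum and its minimum.

\begin{lemma}\label{lem:osc}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Fix $c>0$. The oscillation of $g$ on an interval of at least $cp$ integers tends to infinity with $p$, uniformly in $q$ and in the interval.
\item Let $\Lambda\subset\pi_1(T)$ be a subgroup containing $u$ and $v$. For a character $\chi$ of $\Lambda$ trivial on $u$ and $v$, let $\bar g(\chi)$ be the average of $\rho(L,\psi)$ over the extensions $\psi$ of $\chi$. If $w\in\Lambda$ and both $\Delta(u,w)$ and $\Delta(v,w)$ lie in $(0,p/4]$, then the oscillation of $\bar g$ is at least $p/\big(16\,\Delta(u,w)\Delta(v,w)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\saw{y}$ be the sawtooth function, equal to $y-\lfloor y\rfloor-\frac12$ off the integers and to $0$ on them. Let $x=q'/p$, where $qq'\equiv1\bmod p$. Equation \eqref{eq:cot} and the identity $\saw{a/p}=-\frac1{2p}\sum_{r=1}^{p-1}\sin(2\pi ra/p)\cot(\pi r/p)$ give
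\[
g(j+1)-g(j)=\mp2\big(\saw{jx}+\saw{(j+1)x}\big).
\]
Suppose the oscillation on intervals $I$ stays bounded along a sequence with $p\to\infty$. Then the sums of $\saw{jx}$ over subintervals of $I$ are bounded by a constant $C$. Pass to a subsequence with $x\to\xi$, and put $S_M(y)=\sum_{m=0}^{M-1}\saw{y+m\xi}$. We have $|S_M(y)|\le C$ whenever $S_M$ is continuous at $y$ and $y$ is a limit modulo $1$ of points $jx$, with $j$ in the first half of $I$.

If $\xi$ is irrational, these points equidistribute, so $|S_M|\le C$ almost everywhere. Parseval's identity gives
\[
\sum_{r\ne0}\frac{|1-e(Mr\xi)|^2}{4\pi^2r^2\,|1-e(r\xi)|^2}\le C^2 .
\]
Averaging over $M$ shows that $\sum_{r\neq0} r^{-2}|1-e(r\xi)|^{-2}$ converges. This contradicts Dirichlet's approximation theorem.

If $\xi=a/b$ in lowest terms, then $|bx-a|$ tends to zero and is eventually at least $1/p$. As $j$ runs over the first half of $I$, the point $bjx$ modulo $1$ moves in steps tending to zero through a total distance of at least $c/3$. So we can choose the limit $y$ with $2by\notin\Z$. Then $S_{bM}(y)=M\saw{by}$ is unbounded, again a contradiction.

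(b) The value $\psi(w)$ depends only on $\chi$. So $\bar g$ and $g$ have the same Fourier coefficient against the non-trivial character $\psi\mapsto\psi(w)$. By \eqref{eq:cot}, its absolute value is $p^{-1}\cot(\pi\Delta(u,w)/p)\cot(\pi\Delta(v,w)/p)$. Use $\cot y\ge\pi/(4y)$ for $0<y\le\pi/4$.
\end{proof}

\section{Representations with prescribed spectrum}\label{sec:reps}

\subsection{Hyperbolic pieces}
Let $N$ be a finite-volume hyperbolic three-manifold, with cusps truncated. Write $G=\pi_1(N)$, and let $P_j=\pi_1(T_j)$ be the cusp subgroups.

\begin{proposition}\label{prop:hyp}
There is a finite set $F$ of non-trivial elements of $\bigcup P_j$ with the following property. Let $\Lambda_j\subset P_j$ be finite-index subgroups disjoint from $F$, and let $\chi_j$ be finite-order characters of the $\Lambda_j$. Then $G$ has a representation with finite image whose measure on each $T_j$ is uniform on the extensions of $\chi_j$ to $P_j$.
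\end{proposition}

\begin{proof}
Let $K$ be the normal closure of the $\Lambda_j$, and put $\overline G=G/K$. For a suitable $F$, the Dehn filling theorem \cite{Osi,GM08} says that $K\cap P_j=\Lambda_j$ and that $\overline G$ is hyperbolic. After enlarging $F$, the Cohen--Lyndon theorem for Dehn fillings \cite{Sun} says that $K$ is the free product of the groups $t\Lambda_jt^{-1}$, where for each $j$ the element $t$ runs over a left transversal of $P_jK$. The $P_j$ are abelian, so the rule $\chi(t\lambda t^{-1})=\chi_j(\lambda)$ defines a character of $K$ that is invariant under conjugation by $G$. Hence
\[
\widetilde G=G/\ker\chi
\]
is a central extension of $\overline G$ by the finite cyclic group $Z=K/\ker\chi$.

We claim that $\overline G$ is virtually compact special. This follows from \cite{EG,GM23}. We give the argument because the $\Lambda_j$ must not be confined to a fixed proper subgroup of $P_j$.

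Using the closed quasi-Fuchsian surfaces of Cooper and Futer \cite{CF}, Einstein and Groves \cite{EG} construct a cocompact action of $G$ on a CAT(0) cube complex $X$. Each $P_j$ fixes a point. Each cell stabilizer is finite or has finite index in a conjugate of some $P_j$. Each hyperplane stabilizer is virtually a closed quasi-Fuchsian surface group, and so contains no parabolic element. As $G$ is torsion-free, cells of positive dimension have trivial stabilizers. A non-trivial element therefore fixes at most one point, which is a vertex, and the non-trivial vertex stabilizers are exactly the conjugates of the $P_j$.

The group $P_j$ acts freely and cocompactly on the link of its fixed vertex. Only finitely many of its elements move some vertex of that link a distance at most $3$. Add the non-trivial ones to $F$. Then the quotient of the link by $\Lambda_j$ is a flag complex, so $X/K$ is non-positively curved. It is simply connected, because $K$ is generated by elements with fixed points. Thus $\overline G$ acts properly and cocompactly on the CAT(0) cube complex $X/K$, and Agol's theorem \cite{Ago13} proves the claim.

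Virtually compact special groups are residually finite and good in the sense of Serre; see \cite{MZ}. So the class of $\widetilde G$ in $H^2(\overline G;Z)$ vanishes on a finite-index subgroup, and $\widetilde G$ is residually finite. Choose a finite quotient $\Phi$ of $\widetilde G$ into which each finite group $P_jK/\ker\chi$ injects. Induce $\chi$ from the central subgroup $Z$ to $\Phi$. The restriction to $P_j$ is a multiple of $\Ind_{\Lambda_j}^{P_j}\chi_j$, as required.
\end{proof}

\subsection{Seifert pieces}
Write $f$ for the regular fiber of a Seifert manifold.

\begin{proposition}\label{prop:seifert}
Let $S$ be a Seifert manifold with non-empty boundary and base orbifold $B$, where $\chi(B)<0$. Let $d\ge7$. Suppose we are given a measure $\nu_j$ on each boundary torus such that:
\begin{enumerate}[label=(\roman*)]
\item $\nu_j$ is invariant under multiplication by the characters $\varepsilon$ with $\varepsilon(f)=1$ and $\varepsilon^d=1$;
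\item the distribution $\omega$ of $\psi(f)$ under $\nu_j$ is independent of $j$ and invariant under inversion.
\end{enumerate}
Then these measures are realized by a representation $\alpha$ of $S$ with finite image. Moreover, $\alpha$ has no invariant vectors, $b(S,\alpha)\ge-\chi(B)\,\omega(\{1\})$, and the measure of $\alpha$ on the boundary of a neighborhood of any fiber depends only on $\omega$.
\end{proposition}

\begin{proof}
Cap each boundary circle of $B$ by a disk with a cone point of order $d$. Since $-\chi(B)$ is at least one sixth of the number of boundary circles, the resulting orbifold is hyperbolic. It has a finite regular cover by an orientable surface of genus at least two. This induces a finite cover $\widetilde S=\Sigma\times S^1$ of $S$. The boundary tori of $\widetilde S$ over $T_j$ correspond to the subgroup generated by $f$ and $d\,\pi_1(T_j)$.

Suppose we assign finite-order characters to the boundary tori of $\widetilde S$ that agree on the $S^1$ factor. A multiple of this assignment extends over $\widetilde S$, using clock and shift matrices on one handle of $\Sigma$. We also send a generator of a second handle to $-1$, so that there are no invariant vectors. Taking direct sums, we can realize any boundary measures that induce the same distribution on the $S^1$ factor.

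Give each boundary torus over $T_j$ the image of $\nu_j$ under restriction of characters. The $S^1$ factor maps to $f^{\pm1}$, so (ii) shows that these measures are realized by some $\beta$. By (i), the representation $\alpha=\Ind\beta$ has measure $\nu_j$ on $T_j$.

We have $H_*(S;\alpha)=H_*(\widetilde S;\beta)$. If $\beta_1$ is the summand on which $S^1$ acts trivially, then $H_1(\widetilde S;\beta)$ contains $H_1(\Sigma;\beta_1)$, of dimension at least $-\chi(\Sigma)\dim\beta_1$. This gives the bound on $b$. Finally, on a fibered solid torus $\alpha$ is induced from the subgroup generated by $f$, whose eigenvalues have distribution $\omega$.
\end{proof}

The remaining Seifert piece is the twisted $I$-bundle $\Kl$ over the Klein bottle. Its two fiber slopes form a basis of $\pi_1(\partial\Kl)$, in which the deck involution of the double cover $T^2\times I$ acts by $\iota=\operatorname{diag}(1,-1)$. Inducing from this cover realizes every $\iota$-invariant measure. If $\chi$ is trivial on one of the two fiber slopes, then $\iota\chi=\chi^{\pm1}$. So the measure
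\[
\bar\nu^k_\chi=\tfrac12\big(\nu^k_\chi+\nu^k_{\chi^{-1}}\big)
\]
is realized on $\Kl$.

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:proof}

By Proposition~\ref{prop:ribbon} and Lemma~\ref{lem:prime}, the predecessors have boundedly many prime summands, all $C$-bounded for one $C$. So it suffices to prove two statements about a sequence of irreducible $C$-bounded manifolds $Y_i$ satisfying $(*)$:
\begin{itemize}
\item the slopes on each filled cusp have properties (a) and (b);
\item if no cusp is filled, then the sequence contains only finitely many distinct manifolds.
\end{itemize}
We pass to subsequences freely. Below, $O(1)$ means bounded independently of $i$ and of the representation.

The bound on torsion leaves only finitely many lens spaces. It also leaves only finitely many torus bundles with Anosov monodromy $A$, since for these $|\Tor H_1|=|\operatorname{tr}A-2|$. We discard both families. By geometrization, each remaining $Y_i$ is either a closed Seifert manifold, or is cut by its JSJ tori into hyperbolic pieces, copies of $\Kl$, and Seifert pieces with boundary and $\chi(B)<0$. Fibers of adjacent pieces do not match. From now on, a \emph{Seifert piece} means one of the last kind. For a closed Seifert manifold whose base has finite orbifold fundamental group, we choose a fibration over $S^2$.

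\subsection{Bounding the number of blocks}
Let $F$ be the union of the sets given by Proposition~\ref{prop:hyp} for $N_1,\dots,N_h$. Call $k\ge7$ \emph{admissible} if $k\pi_1(T)$ misses $F$ for every cusp $T$. All large $k$ are admissible. For a slope $s$ on a cusp, put
\[
\Lambda(s,m)=\Z s+m\,\pi_1(T),
\]
a subgroup of index $m$. If $w\in\Lambda(s,m)$, then $m$ divides $\Delta(s,w)$. For large $i$, the filling slopes are not parallel to any element of $F$. So for each filled cusp and each such $i$ we can fix an $m$ for which $\Lambda(s,m)$ misses $F$.

Given an admissible $k$, the \emph{standard measures} are $\nu_1^k$ on each JSJ torus and, on each filled cusp, the uniform measure on the characters trivial on $\Lambda(s,m)$. By Section~\ref{sec:reps}, with $d=k$, they are realized by a representation of $Y_i$.

\begin{lemma}\label{lem:count}
The number of JSJ tori of $Y_i$ is bounded. So are the genus and the number of cone points of each base orbifold.
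\end{lemma}

\begin{proof}
Let $t$ be the number of JSJ tori, and use the representation $\alpha$ with standard measures. The invariant vectors make up a fraction $1/k^2$ of the rank on each JSJ torus. The fraction is $0$ on a Seifert piece, $1/(2k^2)$ on a copy of $\Kl$, and at most $1$ on a hyperbolic piece. There are at most $t+1$ copies of $\Kl$. By Mayer--Vietoris,
\[
C\ge b(Y_i,\alpha)\ge\frac t{k^2}-\frac{t+1}{2k^2}-h ,
\]
so $t$ is bounded. The same sequence gives $b(S,\alpha)\le C+2t$ for each Seifert piece $S$, and Proposition~\ref{prop:seifert} then bounds $-\chi(B)$. For a closed Seifert manifold with hyperbolic base, the permutation representation of a finite surface cover of $B$ gives $-\chi(B)\le C$ directly. In both cases the bound on $-\chi(B)$ bounds the genus and the number of cone points.
\end{proof}

Now cut $Y_i$ along the JSJ tori, the filled cusps, and the boundaries of neighborhoods of the exceptional fibers. In a closed Seifert manifold, also cut out one regular fiber. The resulting blocks are the $N_l$, solid tori, copies of $\Kl$, and circle bundles over surfaces with boundary. By Lemma~\ref{lem:count}, we may assume that the blocks and the pattern in which they are glued do not depend on $i$. Only the gluing maps vary. Fix caps for the blocks.

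Since $\rho(Y_i,\cdot)=O(1)$, Proposition~\ref{prop:sum} gives the following principle. \emph{If two representations of $Y_i$ have the same measures on all cutting tori except $T$, where their measures are $\nu$ and $\nu'$, then}
\begin{equation}\label{eq:principle}
\varphi_T(\nu)-\varphi_T(\nu')=O(1).
\end{equation}

\subsection{The filled cusps}
Let $T$ be a filled cusp, with slope $s=s_i$. Suppose $\Lambda=\Lambda(s,m)$ misses $F$. Let $u\in\Lambda$ be a slope other than $s$, and let $L$ be the lens space of $u$ and $s$, of order $p=\Delta(u,s)$.

For each character $\chi$ of $\Lambda$ that is trivial on $u$ and $s$, Proposition~\ref{prop:hyp} gives a representation of $Y_i$ whose measure on $T$ is uniform on the extensions of $\chi$, and whose other measures are standard. We use the same representations on the other JSJ pieces for every $\chi$. By \eqref{eq:principle} and Lemma~\ref{lem:lens}(a),
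\begin{equation}\label{eq:cusp}
\text{the oscillation of }\bar g\text{ is }O(|u|),
\end{equation}
with $\bar g$ as in Lemma~\ref{lem:osc}(b).

\begin{proof}[Proof of property (a)]
Write $s=(x,y)$. Exchanging the basis vectors if necessary, assume $|x|\ge|y|$. Let $m$ be the least odd prime that divides neither $x$ nor any $\Delta(s,w')$, where $w'\in F$ lies on this cusp. The product of these integers is bounded by a fixed power of $|s|$, so $m=O(\log|s|)$ by Chebyshev's estimate. The subgroup $\Lambda=\Lambda(s,m)$ misses $F$. It consists of the pairs $(x',y')$ with $y'\equiv tx'\bmod m$, for some $0\le t<m$.

Given a slope $w\ne s$, let $u$ be one of $(1,t+m)$ and $(1,t+2m)$ that is not parallel to $w$. Then $|u|=O(m)$ and $p\ge(m-1)|x|\ge c|s|$. The vector $mw$ lies in $\Lambda$, and
\[
\Delta(u,mw)=O(m^2|w|),\qquad\Delta(s,mw)=m\,\Delta(s,w).
\]
If either number exceeds $p/4$, then $|w|\Delta(s,w)\ge c|s|/m^2$. Otherwise Lemma~\ref{lem:osc}(b) and \eqref{eq:cusp} give
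\[
\frac{|s|}{m^3\,|w|\,\Delta(s,w)}=O(m).
\]
In both cases (a) follows.
\end{proof}

\begin{proof}[Proof of property (b)]
Suppose that for some fixed $m$ the subgroup $\Lambda(s_i,m)$ misses $F$ for infinitely many $i$. We may assume that it is a fixed subgroup $\Lambda$. It contains two distinct slopes, and we may assume that one of them, $u$, satisfies $\Delta(u,s_i)\to\infty$.

Let $\widetilde L\to L$ be the $m$-fold cover corresponding to $\Lambda$. By \eqref{eq:cover}, we have $\bar g(\chi)=\rho(\widetilde L,\chi)/m+\bar g(1)$, and $\chi$ ranges over all characters of $\widetilde L$. The order of $\widetilde L$ tends to infinity, so Lemma~\ref{lem:osc}(a) contradicts \eqref{eq:cusp}.

Thus for each $m$ and all large $i$, some $w\in F$ lies in $\Lambda(s_i,m!)$, and then $m!$ divides $\Delta(s_i,w)$. Since $F$ is finite, a diagonal argument gives a single $w$ that works for all $m$ along a subsequence. Dividing $w$ by its content preserves the conclusion.
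\end{proof}

\subsection{The remaining gluing maps}
Assume now that no cusp is filled. We choose \emph{distinguished slopes} on each boundary torus of each JSJ piece: the fiber for a Seifert piece, the two fibers for $\Kl$, and a fixed basis for a hyperbolic piece.

\begin{lemma}\label{lem:jsj}
If $u$ and $v$ are distinguished slopes on the two sides of a JSJ torus $T$, then $\Delta(u,v)$ is bounded.
\end{lemma}

\begin{proof}
Assume $\Delta(u,v)>0$, and take an odd admissible $k$. For a character $\chi$ trivial on $u$ and $v$, put the measure $\bar\nu^k_\chi$ on $T$ and the standard measures on the other JSJ tori. We check that these are realized on every piece. For hyperbolic pieces this is Proposition~\ref{prop:hyp}, with $\Lambda=k\pi_1(T)$. For $\Kl$ it was noted above. For a Seifert piece, the measures are invariant under all characters of order dividing $k$, and $\psi(f)$ is uniform on the $k$-th roots of unity, so Proposition~\ref{prop:seifert} applies.

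That proposition also shows that the measures around the exceptional fibers do not depend on $\chi$. By \eqref{eq:principle} and Lemma~\ref{lem:lens}(b), we get $\rho(L,\chi)=O(1)$ for all $\chi$. Lemma~\ref{lem:osc}(a) bounds the order of $L$.
\end{proof}

\begin{lemma}\label{lem:cone}
The multiplicities of the exceptional fibers are bounded.
\end{lemma}

\begin{proof}
Let $S$ be a Seifert piece, or a closed Seifert manifold, with a fiber of multiplicity $a\to\infty$. Let $T$ be the torus around this fiber. The orbifold group of the base has a presentation with the relation
\[
x\,y_1\cdots y_r\,R=1 .
\]
Here $x$ corresponds to our cone point, the $y_l$ to the other cone points and the boundary circles, and $R$ is a product of commutators or of squares. Either $r\ge2$ or $R$ is non-empty, since $S$ is not a lens space or a solid torus.

Say that an element of $SU(2)$ has \emph{angle} $\theta\in[0,\pi]$ if its eigenvalues are $e^{\pm i\theta}$. For $m\in\{0,1,2,3\}$, prescribe the angle of each $y_l$ as follows:
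\begin{itemize}
\item $(2m+1)\pi/8$ for a boundary circle;
\item $\pi/2$ for a cone point of order $2$;
\item $2\pi\lceil b/4\rceil/b$ for a cone point of order $b\ge3$.
\end{itemize}
All these angles lie in $[\pi/8,7\pi/8]$. The possible values of $x$ form a connected, conjugation-invariant subset of $SU(2)$. If $R$ is non-empty, this subset is everything. If $r\ge2$, it contains a translate of a product of two of the prescribed conjugacy classes. Such a product contains all elements with angle in some interval of length at least $\pi/4$. In either case the subset has Haar measure bounded below. So the angle of $x$ can be chosen freely in an interval whose length is at least a universal constant.

Suppose first that $S$ is closed. Give $x$ the angle $\pi j/a$ and pass to the adjoint representation. This is a representation of $S$ in which the fiber acts trivially. Its measure on $T$ is uniform on $1,\psi_j,\psi_{-j}$, where $L$ is the lens space of order $a$ determined by the fiber and the meridian. The other measures do not depend on $j$. By \eqref{eq:principle} and Lemma~\ref{lem:lens}(a), the function $g$ has bounded oscillation on an interval of at least $ca$ integers. This contradicts Lemma~\ref{lem:osc}(a).

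Now suppose $S$ has boundary. For each $m$, give $x$ an angle $2\pi j_m/a$. Multiply the generator of each cone point of order $2$ by $\sqrt{-1}$, and compensate by multiplying one boundary generator by a fourth root of unity. We obtain representations $\sigma_m:\pi_1(S)\to U(2)$ that are trivial on the fiber. In $\sigma=\bigoplus\sigma_m$, each boundary generator has each of the eight primitive $16$-th roots of unity as an eigenvalue exactly once.

Take an admissible $k$ divisible by $16$. On each boundary torus of $S$, write
\[
\nu_1^k=\frac8{k^2}\,\nu(\sigma)+\Big(1-\frac8{k^2}\Big)\nu' ,
\]
where $\nu(\sigma)$ is the measure of $\sigma$. The $\nu'$ are measures satisfying the hypotheses of Proposition~\ref{prop:seifert} with $d=8$, so they are realized by some $\tau$. A direct sum of multiples of $\sigma$ and $\tau$ therefore has the standard measures on $\partial S$, and a multiple of it extends over $Y_i$.

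Vary $j_0$ and keep all other choices fixed. Only the measure on $T$ changes, and the varying part is uniform on $\psi_{\pm j_0}$, with total weight $2/k^2$. We reach the same contradiction as before.
\end{proof}

By Lemmas~\ref{lem:jsj} and \ref{lem:cone}, each gluing map belongs to a finite set up to Dehn twists along the fibers of Seifert pieces, or of the closed Seifert manifold. These twists can be moved along vertical annuli and collected at one regular fiber in each piece. After passing to a subsequence, we therefore have the following description. There is a fixed manifold $Y_0$, with a regular fiber $f_S$ of meridian $\mu_S$ in each such piece $S$, and $Y_i$ is obtained by surgery on these fibers with slopes $\mu_S+n_Sf_S$. The next lemma completes the proof of Theorem~\ref{thm:structure}.

\begin{lemma}
The integers $n_S$ are bounded.
\end{lemma}

\begin{proof}
Fix an admissible $k$. Passing to a subsequence and changing $Y_0$, we may assume that $2k$ divides every $n_S$. Let $\alpha$ be a representation of $Y_0$ with finite image on all cutting tori and with $\alpha(f_S)^{2k}=1$ for every $S$. It defines a representation of each $Y_i$. Cut also along the tori around the $f_S$; only their gluing maps now vary. Proposition~\ref{prop:sum}, Lemma~\ref{lem:lens}(a) and \eqref{eq:q1} give
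\begin{equation}\label{eq:euler}
\sum_S\pm\,2|n_S|\int x(1-x)\,d\omega_S=O(1).
\end{equation}
Here $\omega_S$ is the distribution of the eigenvalues $e(x)$ of $\alpha(f_S)$, with $x\in[0,1)$, and the signs do not depend on $\alpha$.

Suppose first that $Y_0$ is not a closed Seifert manifold, and fix $S$. On each boundary torus of $S$, choose a finite-order character $\chi$ with $\chi(f_S)=-1$ that is trivial on a distinguished slope of the adjacent piece. If the adjacent piece is $S$ again, require instead that $\chi$ equal $-1$ on both fibers. This is possible because fibers of adjacent pieces do not match. Put $\bar\nu^k_\chi$ on these tori and the standard measures on the other JSJ tori. As in Lemma~\ref{lem:jsj}, these measures are realized.

Compare \eqref{eq:euler} for this representation and for the standard one. The distribution $\omega_S$ has changed from the uniform one on $\{z^k=1\}$ to the uniform one on $\{z^k=-1\}$, and the other distributions are unchanged. The integral changes from $(1-k^{-2})/6$ to $(1+k^{-2}/2)/6$. Hence $n_S=O(1)$.

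Finally, suppose $Y_0$ is a closed Seifert manifold. If its base has infinite orbifold group, then $\pi_1(Y_0)/\langle f^2\rangle$ is a central extension of that group by $\Z/2$, and is residually finite. So there is a representation with finite image and $\alpha(f)=-1$, and \eqref{eq:euler} bounds $n_S$. Otherwise the base is $S^2$. Then $|H_1(Y_i)|$ is the absolute value of the Euler number times the product of the multiplicities, and the bound on torsion bounds $n_S$.
\end{proof}

\section{Fillings of a fixed manifold}\label{sec:fillings}

To deduce Theorem~\ref{thm:main}(b), we must follow the slopes through the geometric decomposition.

\begin{lemma}\label{lem:farey}
Let $X$ have toroidal boundary, and let $Y_i$ be closed Dehn fillings of $X$ along slopes in bounded subsets of the Farey graphs. Then a subsequence satisfies $(*)$, with the slopes on each filled cusp in a bounded subset of the Farey graph.
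\end{lemma}

\begin{proof}
We use induction on the number of boundary tori, and then on the number of JSJ pieces. Treating prime summands separately, we may assume that $X$ is irreducible. We may also assume that $X$ is not Seifert fibered, since otherwise its fillings have no hyperbolic pieces. If the slope on some boundary torus is constant along a subsequence, fill that torus and use induction. So assume that all slopes tend to infinity.

For large $i$, the hyperbolic JSJ pieces of $X$ remain hyperbolic after filling. No Seifert fibered piece is filled along its fiber, so each becomes either a solid torus or a Seifert manifold with incompressible boundary. If no solid torus appears, then the JSJ tori of $X$ remain incompressible. The hyperbolic pieces of $Y_i$ are then the filled hyperbolic pieces of $X$, and we are done.

Otherwise some piece $S$ becomes a Seifert fibered solid torus for infinitely many $i$. This solid torus has at most one exceptional fiber. If it has none, its meridian is adjacent to the fiber in the Farey graph. If it has one, the Farey distance from its meridian to the fiber equals the corresponding distance on the torus around the exceptional fiber. There the meridian is either a fixed slope or one of the given filling slopes. In all cases the distance is bounded. So we may replace $X$ by the complement of $S$, which has no more boundary tori and has fewer JSJ pieces.
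\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose one of the two classes contains infinitely many distinct predecessors of $Y$.

In case (a), a subsequence satisfies $(*)$. By Theorem~\ref{thm:structure} some cusp is filled. The cores of these fillings are geodesics whose lengths tend to zero, which is impossible in this class.

In case (b), take the subsequence given by Lemma~\ref{lem:farey}. Again some cusp is filled, with slopes $s_i\to\infty$ in a bounded subset of the Farey graph. The Farey distance from a fixed slope is at least half the length of the regular continued fraction, up to an additive constant. So the continued fraction of $s_i$ has bounded length, and it has a partial quotient $a\ge c|s_i|^\delta$ for a fixed $\delta>0$. The preceding convergent $w$ satisfies
\[
|w|\,\Delta(s_i,w)=O(|s_i|/a)=O(|s_i|^{1-\delta}).
\]
This contradicts Theorem~\ref{thm:structure}(a).
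\end{proof}

\begin{thebibliography}{DLVW22}
\bibitem[Ago13]{Ago13} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013).
\bibitem[Ago22]{Ago22} I. Agol, \emph{Ribbon concordance of knots is a partial ordering}, Comm. Amer. Math. Soc. 2 (2022).
\bibitem[AR26]{AR} I. Agol and Q. Ren, \emph{Ribbon concordance of fibered knots and compressions of surface homeomorphisms}, arXiv:2603.10884.
\bibitem[APS75]{APS} M. Atiyah, V. Patodi and I. Singer, \emph{Spectral asymmetry and Riemannian geometry II}, Math. Proc. Cambridge Philos. Soc. 78 (1975).
\bibitem[BHS26]{BHS} J. Baldwin, J. Hanselman and S. Sivek, \emph{Ribbon concordance and fibered predecessors, II: the general case}, arXiv:2602.21109.
\bibitem[BS25]{BS} J. Baldwin and S. Sivek, \emph{Ribbon concordance and fibered predecessors}, preprint (2025).
\bibitem[BoS10]{BoS} F. Bonahon and L. Siebenmann, \emph{New geometric splittings of classical knots and the classification and symmetries of arborescent knots}, manuscript (2010).
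\bibitem[Cha16]{Cha} J. C. Cha, \emph{A topological approach to Cheeger--Gromov universal bounds for von Neumann $\rho$-invariants}, Comm. Pure Appl. Math. 69 (2016).
\bibitem[CG85]{CG} J. Cheeger and M. Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. 21 (1985).
\bibitem[CF19]{CF} D. Cooper and D. Futer, \emph{Ubiquitous quasi-Fuchsian surfaces in cusped hyperbolic 3-manifolds}, Geom. Topol. 23 (2019).
\bibitem[DLME24]{DLME} A. Daemi, T. Lidman and M. Miller Eismeier, \emph{Filtered instanton homology and cosmetic surgery}, arXiv:2410.21248.
\bibitem[DLVW22]{DLVW} A. Daemi, T. Lidman, D. S. Vela-Vick and C.-M. M. Wong, \emph{Ribbon homology cobordisms}, Adv. Math. 408 (2022).
\bibitem[EG20]{EG} E. Einstein and D. Groves, \emph{Relative cubulations and groups with a 2-sphere boundary}, Compos. Math. 156 (2020).
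\bibitem[GR62]{GR} M. Gerstenhaber and O. Rothaus, \emph{The solution of sets of equations in groups}, Proc. Nat. Acad. Sci. U.S.A. 48 (1962).
\bibitem[Gor81]{Gor} C. McA. Gordon, \emph{Ribbon concordance of knots in the 3-sphere}, Math. Ann. 257 (1981).
\bibitem[GL89]{GL} C. McA. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989).
\bibitem[GW13]{GW} J. Greene and L. Watson, \emph{Turaev torsion, definite 4-manifolds, and quasi-alternating knots}, Bull. Lond. Math. Soc. 45 (2013).
\bibitem[GM08]{GM08} D. Groves and J. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008).
\bibitem[GM23]{GM23} D. Groves and J. Manning, \emph{Hyperbolic groups acting improperly}, Geom. Topol. 27 (2023).
\bibitem[Hem87]{Hem} J. Hempel, \emph{Residual finiteness for 3-manifolds}, Ann. of Math. Stud. 111 (1987).
\bibitem[MZ16]{MZ} A. Minasyan and P. Zalesskii, \emph{Virtually compact special hyperbolic groups are conjugacy separable}, Comment. Math. Helv. 91 (2016).
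\bibitem[OAI26]{OAI} OpenAI, \emph{Purely cosmetic surgery on knots in the three-sphere}, preprint (2026), github.com/openai/math.
\bibitem[Osi07]{Osi} D. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007).
\bibitem[Sun20]{Sun} B. Sun, \emph{Cohomology of group theoretic Dehn fillings I: Cohen--Lyndon type theorems}, J. Algebra 542 (2020).
\bibitem[Thu79]{Thu} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes (1979).
\bibitem[Wal69]{Wal} C. T. C. Wall, \emph{Non-additivity of the signature}, Invent. Math. 7 (1969).
\bibitem[Wan22]{Wan} J. Wang, \emph{The cosmetic crossing conjecture for split links}, Geom. Topol. 26 (2022).
\bibitem[Zem19]{Zem} I. Zemke, \emph{Knot Floer homology obstructs ribbon concordance}, Ann. of Math. 190 (2019).
\end{thebibliography}

\end{document}
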